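\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\newcommand{\R}{\mathbb R}
\newcommand{\AF}{\mathfrak A}
\newcommand{\SF}{\mathfrak S}
\newcommand{\MF}{\mathfrak M}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Db}{\mathbf D}
\newcommand{\db}{\mathbf d}
\newcommand{\la}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Singular measures, Weyl's law and Connes integration]{Sharp conditions for Weyl's law and Connes integration with singular measures}
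\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Birman--Schwinger operator $T_\mu=\AF^*\mu\AF$, where $\AF$ is an elliptic pseudodifferential operator of order $-N/2$ in $\R^N$ and $\mu$ is an arbitrary finite nonatomic measure with compact support. One explicit sequence of dyadic masses determines whether $T_\mu$ belongs to the weak trace class or to the Dixmier ideal, and whether it is measurable. We prove Connes' integration formula for all Ahlfors regular measures, as conjectured by Rozenblum, and for measures of variable dimension. For rectifiable measures we find a necessary and sufficient condition for Weyl's law. As an application, we describe all nonnegative potentials in the plane for which the Schr\"odinger operator obeys the semiclassical bound or Weyl's law.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Operators associated with measures}
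Let $\AF$ be a pseudodifferential operator of order $-N/2$ in $\R^N$, for example $\AF_0=(1-\Delta)^{-N/4}$. Let $P$ be a finite real Borel measure with compact support. The form $\int|\AF u|^2dP$, when bounded, defines an operator $T_P=\AF^*P\AF$ in $L_2(\R^N)$. Its eigenvalues are $O(1/n)$ if $P=V dx$ and $V\in L\log L$, see Solomyak \cite{So} and Sukochev and Zanin \cite{SZ}. Karuhanga and Shargorodsky \cite{KS} and Rozenblum and Shargorodsky \cite{RSh} extended this to $P=V\mu$ with an Ahlfors $s$-regular $\mu$, meaning that $\mu(B(x,r))\asymp r^s$ for $x\in\supp\mu$, $0<r\le1$. The Weyl asymptotics on Lipschitz surfaces was also found in \cite{RSh}.

The main results of Rozenblum's paper \cite[Theorems 6.5--6.7]{R} give Weyl's law, and hence Connes measurability, when $\AF=\AF_0$ and $P$ is a finite sum of measures $V\Hc^d$ on Ahlfors regular rectifiable sets, with $V\in L\log L$. Two questions remain open there. It is conjectured in \cite[Section 1.5]{R} that measurability holds without rectifiability, in particular in fractional dimension. It is also pointed out in \cite[Section 1.4]{R} that sharp conditions for Weyl's law are unknown even for potentials in the plane.

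Later work treats matrix weights \cite{Po,RT}, and gives two-sided estimates of the right order for Ahlfors regular measures \cite{RT}. Weyl's law has been proved for the Liouville measure by Berestycki and Wong \cite{BW}. For non-arithmetic self-similar measures it has been proved by Endo \cite{En}, who sharpened the estimates of Naimark and Solomyak \cite{NS}. For planar Schr\"odinger operators, necessary and sufficient conditions are known for radial potentials and for those with a controlled nonradial part \cite{LS1,LS2}. For general potentials we know only of separate sufficient conditions and necessary conditions; see \cite{BL,GN,Sh} and the discussion of the problem in \cite{RSo}.

\subsection{Singular traces}
We write $s_n(T)$ for the singular values of $T$ and $\sigma_n(T)=\sum_{i\le n}s_i(T)$. The counting functions of the singular values and of the positive and negative eigenvalues are $n(\la,T)$ and $n_\pm(\la,T)$. We put
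\[
\Db(T)=\limsup_{\la\to0}\la\, n(\la,T)=\limsup_{n\to\infty}ns_n(T).
\]
The ideals $\SF_{1,\infty}$ and $\MF_{1,\infty}$ are defined by $s_n=O(1/n)$ and $\sigma_n=O(\log n)$. An operator $T\in\MF_{1,\infty}$ is \emph{measurable} if all Dixmier traces take the same value $\tau(T)$ on it. For $T\ge0$ this happens exactly when $\sigma_n(T)/\log n$ converges, and the limit is $\tau(T)$ \cite{LSS}. If $0\le T\in\SF_{1,\infty}$ and $\sigma_n(T)=A\log n+O(1)$, then every normalized trace on $\SF_{1,\infty}$, continuous or not, equals $A$ at $T$ \cite{KLPS}, \cite[Chapter 10]{LSZ}.

\subsection{Main results}\label{main}
Let $\mu\ge0$ be a finite nonatomic measure with compact support. Let $\Dc_k$, $k\ge0$, be the grid of half-open dyadic cubes of side $2^{-k}$, and let $\Dc=\bigcup_k\Dc_k$. For $Q\in\Dc$ with $\mu(Q)>0$, let $m(Q)$ be the integer power of $2$ such that
\[
m(Q)/2<\mu(Q)\le m(Q).
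\]
Call two cubes equivalent if one contains the other and they have the same $m$. This is an equivalence relation, because a cube cannot contain two disjoint cubes with the same $m$ as its own. Each class $\g$ is a \emph{chain} $Q_1\supset\dots\supset Q_\ell$ of cubes of consecutive generations. It is finite since $\mu$ has no atoms. Its \emph{length} is $\ell_\g=\ell$ and its \emph{weight} is
\[
w_\g=\sum_{Q\in\g}\mu(Q).
\]
Let $w_n=w_n(\mu)$ be the nonincreasing rearrangement of the weights. For a family $\Fc$ of chains put $\db(\Fc)=\limsup_{\la\to0}\la\,\#\{\g\in\Fc:w_\g>\la\}$, and define
\[
\delta_L(\mu)=\db(\{\g:\ell_\g>L\}),\qquad \delta(\mu)=\lim_{L\to\infty}\delta_L(\mu).
\]
Finally, let $a_0$ be the principal symbol of $\AF$ and set
\[
\rho(x)=(2\pi)^{-N}\int_{|\xi|=1}|a_0(x,\xi)|^2dS(\xi),\qquad d(x)=\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r},
\]
the latter whenever the limit exists.

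Our first result concerns arbitrary $\mu$ and elliptic $\AF$. We prove that
\[
T_\mu\in\SF_{1,\infty}\iff w_n=O(1/n),\qquad T_\mu\in\MF_{1,\infty}\iff \sum_{i\le n}w_i=O(\log n),
\]
and we give a necessary and sufficient condition for measurability (Theorems \ref{criterion} and \ref{trace}).

Next, suppose only that $\mu(B(x,r))\le Cr^\beta$ for some $\beta>0$ and that $d(x)$ exists $\mu$-almost everywhere. Then for every $\AF$ and every $V\in L\log L(\mu)$ the operator $T_{V\mu}$ is measurable, and
\begin{equation}\label{integral}
\tau(T_{V\mu})=\int\frac{\rho(x)}{d(x)}\,V(x)\,d\mu(x)
\end{equation}
(Theorem \ref{connes}). For Ahlfors regular measures this holds for all normalized traces on $\SF_{1,\infty}$, which proves the conjecture of \cite{R}. It cannot be upgraded to Weyl's law in any dimension $0<s<N$ (Section \ref{cantor}).

For every rectifiable $\mu$, with no regularity assumption, and every elliptic $\AF$ we show that
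\begin{equation}\label{weyl}
\lim_{\la\to0}\la\,n(\la,T_\mu)=\Ac(\mu):=\int\frac{\rho(x)}{d(x)}\,d\mu(x)\quad\iff\quad\delta(\mu)=0.
\end{equation}
Sufficiency extends to signed measures and nonelliptic $\AF$ (Theorem \ref{asymp}), and contains \cite[Theorems 6.5--6.7]{R}. The coefficient does not depend on the tangent planes. For $\AF_0$ it is $\rho/d=|S^{N-1}|(2\pi)^{-N}/d$; the constant $\mathbf Z(d,N-d)$ in the arXiv version of \cite{R} has this value once its power of $2\pi$ is corrected to $N$.

Theorem \ref{schr} answers the question about Schr\"odinger operators for all nonnegative potentials on the whole plane. We do not obtain a criterion for Weyl's law for nonrectifiable measures.

\subsection{Related approaches}
Several of our tools have predecessors. Dyadic tree models for Carleson measures of Dirichlet type spaces were developed by Arcozzi, Rochberg and Sawyer \cite{ARS}. Grouping the vertices of a tree by the dyadic size of a weight appears in the work of Lifshits and Linde \cite{LL}. Our lower estimate follows the method of nearly weakly orthonormal sequences of Rochberg and Semmes \cite{RS}. Splitting an operator between two Schatten classes goes back to Cwikel \cite{Cw}, and the comparison of eigenvalue sums with a truncated trace is in the spirit of \cite{KLPS}. The reciprocal of the dimension of the measure already appears as the Weyl constant in \cite{BW}.

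\section{Dyadic decomposition}

\subsection{Setting}
The operator $\AF$ has a classical symbol $a(x,\xi)$ of order $-N/2$, with symbol estimates uniform in $x$. This covers $\AF_0$ and the compactly supported operators of \cite{R}. We call $\AF$ \emph{elliptic} if $a_0(x,\xi)\ne0$ for $x\in\supp\mu$, $\xi\ne0$.

For $u\in H^\infty=\bigcap_sH^s(\R^N)$, let $Ju$ be the function $\AF u$ regarded as an element of $L_2(\mu)$. If $J$ is bounded, then $T_\mu=J^*J$. For a signed measure $P=\epsilon\mu$, $\epsilon=\pm1$, we have $T_P=J^*\epsilon J=T_{P_+}-T_{P_-}$. The Schatten norms are denoted by $\|\cdot\|_q$ and the total mass by $\|\mu\|$.

We use the following standard facts.
\begin{itemize}
\item[(F1)] The Ky Fan inequalities: $n(\la+\la',A+B)\le n(\la,A)+n(\la',B)$, the functional $\sigma_n$ is a norm, and $\sum_{i\le I}\sigma_n(T_i)\le\sigma_{In}(\sum_{i\le I}T_i)$ for $T_i\ge0$.
\item[(F2)] $\|\sum A_i\|_q^q\le\sum\|A_i\|_q^q$ for $0<q\le1$ \cite{Mc}.
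\item[(F3)] If $T,T_j$ are compact and self-adjoint and $\Db(T-T_j)\to0$, then the upper and lower limits of $\la n_\pm(\la,T_j)$ as $\la\to0$ converge to those for $T$ \cite{BS}.
\item[(F4)] If $R:L_2\to H^s$ is bounded for all $s$, then $R$ is of trace class as an operator into $L_2(\mu)$. (Multiply by a cut-off function and expand in a Fourier series.)
\end{itemize}

Let $\Pi_0$ be the Fourier projection onto $|\xi|<1$, and let $\Pi_k$, $k\ge1$, be the one onto $2^{k-1}\le|\xi|<2^k$. For $\Gc\subset\Dc$ define
\[
J[\Gc]u=\sum_{k\ge0}\ \sum_{Q\in\Gc\cap\Dc_k}1_Q\,\AF\Pi_ku,\qquad u\in H^\infty .
\]
The series converges absolutely and uniformly. Thus $J[\Dc]=J$ and $J_k:=J[\Dc_k]=J\Pi_k$. For a family $\Fc$ of chains, $J[\Fc]$ refers to the union of these chains. It suffices to prove the estimates below for finite families, since they then give convergence of the series in the corresponding Schatten norm. In this section constants depend only on $\AF$ and $N$.

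\begin{lem}\label{factor}
There are operators $U_p:L_2(\R^N)\to\ell_2(\Dc)$, $p\in\mathbb Z^N$, with $\sum_p\|U_p\|\le C$, and functions $\phi_{Q,p}$ vanishing outside $Q$, such that
\begin{equation}\label{phi}
|\phi_{Q,p}|\le1,\qquad|\phi_{Q,p}(x)-\phi_{Q,p}(y)|\le2^k|x-y|\quad(x,y\in Q\in\Dc_k),
\end{equation}
and $J[\Gc]=\sum_p\Phi_p[\Gc]U_p$ for every finite $\Gc$. Here $\Phi_p[\Gc]c=\sum_{Q\in\Gc}c_Q\phi_{Q,p}$.
\end{lem}
\begin{proof}
Fix $\chi\in C_0^\infty((-2,2)^N)$ equal to $1$ on $[0,1]^N$. For $Q=x_Q+2^{-k}[0,1)^N$, expand $\chi(y)(\AF\Pi_ku)(x_Q+2^{-k}y)$ in a Fourier series $\sum_pc_p(Q)e^{ip\cdot y}$ on $(-\pi,\pi)^N$. The enlarged cubes of one generation have bounded overlap. Hence, with $\langle p\rangle=(1+|p|^2)^{1/2}$,
\[
\sum_{Q\in\Dc_k}\langle p\rangle^{2N+4}|c_p(Q)|^2\le C\sum_{|\alpha|\le N+2}2^{k(N-2|\alpha|)}\|\partial^\alpha\AF\Pi_ku\|^2\le C\|\Pi_ku\|^2 .
\]
The last step uses the boundedness of $\AF:H^{s-N/2}\to H^s$. Put
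\[
U_pu=(\langle p\rangle c_p(Q))_{Q\in\Dc},\qquad\phi_{Q,p}(x)=\langle p\rangle^{-1}e^{i2^kp\cdot(x-x_Q)}1_Q(x).
\]
Summation over $k$ gives $\|U_p\|\le C\langle p\rangle^{-N-1}$.
\end{proof}

Consequently, a bound for $\Phi_p[\Gc]$ in a Schatten norm with $q\ge1$ that is uniform in $p$ carries over to $J[\Gc]$. From now on we omit $p$.

\begin{lem}\label{cubes}
For every Borel set $E$ and $1\le q\le2$,
\begin{gather}
\|1_EJ_k\|^2\le C\max_{Q\in\Dc_k}\mu(Q\cap E),\label{op}\\
\|1_EJ[\Gc]\|_q^q\le C\sum_{Q\in\Gc}\mu(Q\cap E)^{q/2}.\label{q}
\end{gather}
For finite $\Gc$,
\begin{equation}\label{hs}
\Big|\,\|J[\Gc]\|_2^2-\log2\sum_{Q\in\Gc}\int_Q\rho\,d\mu\Big|\le C\|\mu\|.
\end{equation}
\end{lem}
\begin{proof}
The functions $\phi_Q$, $Q\in\Dc_k$, are disjointly supported, which gives \eqref{op}. The operator $1_E\Phi\Phi^*1_E$ is a sum of rank one operators with norms at most $\mu(Q\cap E)$, so \eqref{q} follows from (F2). For fixed $x$, the functionals $u\mapsto(\AF\Pi_ku)(x)$ are mutually orthogonal. For $k\ge1$ the squared norm of the $k$th one is
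\[
(2\pi)^{-N}\int_{2^{k-1}\le|\xi|<2^k}|a(x,\xi)|^2d\xi=\rho(x)\log2+O(2^{-k}),
\]
and for $k=0$ it is bounded. Sum over the cubes of $\Gc$ that contain $x$ and integrate in $x$.
\end{proof}

\subsection{Chains}
Let $Q_\g$ and $Q'_\g$ be the largest and the smallest cube of $\g$, and let $m_\g=m(Q_\g)$. Then $\ell_\g m_\g/2<w_\g\le\ell_\g m_\g$. Distinct chains with the same $m_\g=m$ have disjoint cubes $Q_\g$, so there are at most $2\|\mu\|/m$ of them. We claim that for all $b_\g\ge0$
\begin{equation}\label{schur}
\sum_{\g,\g'}b_\g b_{\g'}\frac{\mu(Q_\g\cap Q_{\g'})^2}{m_\g m_{\g'}}\le C\sum_\g b_\g^2 .
\end{equation}
By symmetry it is enough to consider pairs with $Q_{\g'}\subset Q_\g$. Then $m_{\g'}=2^{-h}m_\g$ with $h\ge0$, and the fraction is at most $2^{-h}$. For fixed $h$, each $\g$ has at most $2^{h+1}$ partners $\g'$, and each $\g'$ has at most one partner $\g$. By the Cauchy--Schwarz inequality these pairs contribute at most $2^{-h}2^{(h+1)/2}\sum b_\g^2$. Summation over $h$ proves \eqref{schur}.

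\begin{lem}\label{chains}
For every family $\Fc$ of chains,
\[
\|J[\Fc]\|_4^4\le C\sum_{\g\in\Fc}w_\g^2,\qquad\|J[\Fc]\|_{4/3}^{4/3}\le C\sum_{\g\in\Fc}w_\g^{2/3}.
\]
\end{lem}
\begin{proof}
We have
\[
\|\Phi[\Fc]\|_4^4=\sum_{Q,Q'}|(\phi_Q,\phi_{Q'})_{L_2(\mu)}|^2\le\sum_{\g,\g'\in\Fc}\ell_\g\ell_{\g'}\mu(Q_\g\cap Q_{\g'})^2 .
\]
The first estimate is now \eqref{schur} with $b_\g=\ell_\g m_\g1_\Fc(\g)$.

Since $\Phi[\Fc]\Phi[\Fc]^*=\sum_\g\Phi[\g]\Phi[\g]^*$, the second estimate follows from (F2) with exponent $2/3$ once we show that
\begin{equation}\label{one}
s_n(\Phi[\g])^2\le Cw_\g n^{-2}.
\end{equation}
Let $\g=\{Q_1\supset\dots\supset Q_\ell\}$, write $\phi_i=\phi_{Q_i}$, and fix $x_*\in Q_\ell$. For $n\le\ell$, divide $\{1,\dots,\ell\}$ into at most $n$ intervals of at most $2\ell/n$ elements each. Let $e(i)$ be the last element of the interval containing $i$. Replacing $\phi_i$ by $\tilde\phi_i=\phi_i(x_*)1_{Q_{e(i)}}$ produces an operator $\tilde\Phi$ of rank at most $n$.

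Take $x\in Q_1$ and let $j$ be the largest index with $x\in Q_j$. If $i>j$, both $\phi_i(x)$ and $\tilde\phi_i(x)$ vanish. If $e(i)\le j$, they differ by at most $\sqrt N\,2^{i-j}$, by \eqref{phi}. For each of the remaining indices, of which there are at most $2\ell/n$, they differ by at most $1$. Therefore
\[
\sum_{i>n}s_i(\Phi[\g])^2\le\|\Phi[\g]-\tilde\Phi\|_2^2\le(2\ell/n+2N)\mu(Q_1)\le Cw_\g/n .
\]
For $n>\ell$ the left side is zero. Together with $s_1^2\le w_\g$ and the monotonicity of $s_n$, this gives \eqref{one}.
\end{proof}

\section{Eigenvalue estimates}

\begin{proposition}\label{upper}
For every family $\Fc$ of chains and $\la>0$,
\begin{equation}\label{clr}
n(\la,J[\Fc]^*J[\Fc])\le C\sum_{\g\in\Fc}\min\{(w_\g/\la)^{2/3},(w_\g/\la)^2\}.
\end{equation}
In particular, $\Db(J[\Fc]^*J[\Fc])\le C\db(\Fc)$.
\end{proposition}
\begin{proof}
Write $J[\Fc]=X+Y$, where $X$ collects the chains with $w_\g>\la$. By (F1),
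\begin{equation}\label{split}
n(4\la,(X+Y)^*(X+Y))\le\la^{-2/3}\|X\|_{4/3}^{4/3}+\la^{-2}\|Y\|_4^4 .
\end{equation}
Now Lemma \ref{chains} gives \eqref{clr}. If $\#\{\g\in\Fc:w_\g>t\}\le M/t$ for small $t$, the sum in \eqref{clr} is at most $CM/\la+O(\la^{-2/3})$.
\end{proof}

\begin{proposition}\label{lower}
Let $\AF$ be elliptic and $J$ bounded. Let $E$ be a Borel set, and let $\g_1,\dots,\g_n$ be distinct chains whose smallest cubes lie in $E$. Then
\begin{equation}\label{low}
\min_{i\le n}w_{\g_i}\le C\Big(\frac1n\Big(1+\sum_{i\le n}s_i(J^*1_EJ)^{2/3}\Big)\Big)^{3/2},
\end{equation}
with $C$ independent of $n$, $E$ and the chains. For $\AF=\AF_0$ the term $1$ can be omitted and $C=C(N)$. In particular, $\db(\{\g:Q'_\g\subset E\})\le C\Db(J^*1_EJ)$.
\end{proposition}
\begin{proof}
First let $\AF=\AF_0$. Take $0\le\psi\in C_0^\infty(\R^N)$ equal to $1$ on $[0,1]^N$, and put $\psi_Q(x)=\psi(2^k(x-x_Q))$ for $Q\in\Dc_k$. For a finitely supported sequence $c$, let $c^k$ be its restriction to $\Dc_k$ and let $f_k=\sum_{Q\in\Dc_k}c_Q\psi_Q$. By bounded overlap, for $k\le k'$,
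\[
|(f_k,f_{k'})_{H^{N/2}}|\le\|f_k\|_{H^N}\|f_{k'}\|_{L_2}\le C2^{-(k'-k)N/2}\|c^k\|\,\|c^{k'}\| .
\]
Hence $\|\sum c_Q\psi_Q\|_{H^{N/2}}\le C\|c\|$.

Define $Z:\mathbb C^n\to L_2(\R^N)$ and $W:\mathbb C^n\to L_2(\mu)$ on the basis vectors by
\[
Ze_i=\ell_{\g_i}^{-1/2}\AF_0^{-1}\sum_{Q\in\g_i}\psi_Q,\qquad We_i=\mu(Q'_{\g_i})^{-1/2}1_{Q'_{\g_i}} .
\]
Different chains have no cube in common, so $\|Z\|\le C$. By \eqref{schur}, $\|W\|_4^4=\|W^*W\|_2^2\le Cn$. Also,
\[
(1_EJZe_i,We_i)\ge(\ell_{\g_i}\mu(Q'_{\g_i}))^{1/2}\ge(w_{\g_i}/2)^{1/2}.
\]
Sum over $i$ and apply H\"older's inequality to $\operatorname{Tr}(W^*1_EJZ)$:
\[
n\min_iw_{\g_i}^{1/2}\le Cn^{1/4}\|1_EJZ\|_{4/3}\le Cn^{1/4}\Big(\sum_{i\le n}s_i(1_EJ)^{4/3}\Big)^{3/4}.
\]
This is \eqref{low} without the term $1$.

For a general elliptic $\AF$, let $J^0$ be the operator $J$ built from $\AF_0$. A parametrix near $\supp\mu$ and (F4) give $J^0=JB+R$, with $B$ bounded and $R$ of trace class. Repeat the argument for $J^0$ and use $\|1_EJ^0Z\|_{4/3}\le\|1_EJBZ\|_{4/3}+C$.
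\end{proof}

\begin{thm}\label{criterion}
Let $\mu\ge0$ be a finite nonatomic measure with compact support, and let $\AF$ be elliptic.
\begin{itemize}
\item[(i)] $T_\mu\in\SF_{1,\infty}$ if and only if $\sup nw_n<\infty$, and then $\Db(T_\mu)\asymp\limsup nw_n$. For $\AF=\AF_0$ we also have $\sup ns_n(T_\mu)\asymp\sup nw_n$, and the constants in both relations depend only on $N$.
\item[(ii)] $T_\mu\in\MF_{1,\infty}$ if and only if $\sum_{i\le n}w_i=O(\log n)$.
\end{itemize}
The conditions on $w_n$ are sufficient without ellipticity.
\end{thm}
\begin{proof}
Part (i) follows from Propositions \ref{upper} and \ref{lower} with $E=\R^N$. Necessity in (ii) follows from \eqref{low} and Hardy's inequality in $\ell_{3/2}$, which give $\sum_{i\le n}w_i\le C(1+\sigma_n(T_\mu))$.

For sufficiency, write $J=X+Y$, where $X$ collects the $n$ chains of largest weight. By \eqref{q} and Lemma \ref{chains},
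\[
\sigma_n(T_\mu)\le2\|X\|_2^2+2n^{1/2}\|Y\|_4^2\le C\sum_{i\le n}w_i+C\Big(n\sum_{i>n}w_i^2\Big)^{1/2}.
\]
Both terms are $O(\log n)$, because $w_i\le Ci^{-1}\log(i+1)$.
\end{proof}

\section{Connes measurability}

\subsection{Arbitrary measures}
The two exponents in Lemma \ref{chains} are conjugate. This allows us to replace the two-sided estimates by a formula with the exact constant.

\begin{lem}\label{abstract}
If $X\in\SF_{4/3}$ and $Y\in\SF_4$, then
\begin{gather}
0\le\|X\|_2^2-\sigma_n(X^*X)\le n^{-1/2}\|X\|_{4/3}^2,\label{tail}\\
\big|\sigma_n((X+Y)^*(X+Y))-\|X\|_2^2\big|\le2n^{-1/2}\|X\|_{4/3}^2+2n^{1/2}\|Y\|_4^2 .\label{both}
\end{gather}
\end{lem}
\begin{proof}
We have $\sum_{i>n}s_i(X)^2\le s_n(X)^{2/3}\|X\|_{4/3}^{4/3}$ and $s_n(X)\le n^{-3/4}\|X\|_{4/3}$. This proves \eqref{tail}. Further, $\sigma_n(Y^*Y)\le n^{1/2}\|Y\|_4^2$ and
\[
\sigma_n(X^*Y+Y^*X)\le2\|X\|_{4/3}\|Y\|_4\le n^{-1/2}\|X\|_{4/3}^2+n^{1/2}\|Y\|_4^2 .
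\]
The triangle inequality for $\sigma_n$ gives \eqref{both}.
\end{proof}

\begin{thm}\label{trace}
Let $\AF$ be elliptic and $T_\mu\in\MF_{1,\infty}$. Enumerate the chains $\g_1,\g_2,\dots$ in nonincreasing order of weight, and put
\[
S_n=\log2\,\sum_{i\le n}\ \sum_{Q\in\g_i}\int_Q\rho\,d\mu .
\]
Then $T_\mu$ is measurable if and only if $S_n/\log n$ converges, and in that case the limit is $\tau(T_\mu)$. If $T_\mu\in\SF_{1,\infty}$, then $\sigma_n(T_\mu)=S_n+O(1)$.
\end{thm}
\begin{proof}
Take $X=J[\{\g_1,\dots,\g_n\}]$ and $Y=J-X$ in \eqref{both}. By \eqref{hs} and Lemma \ref{chains}, $|\sigma_n(T_\mu)-S_n|\le C(\|\mu\|+R_n)$, where
\[
R_n=n^{-1/2}\Big(\sum_{i\le n}w_i^{2/3}\Big)^{3/2}+n^{1/2}\Big(\sum_{i>n}w_i^2\Big)^{1/2}.
\]
If $T_\mu\in\SF_{1,\infty}$, then $w_n=O(1/n)$ and $R_n=O(1)$.

In general, $R_n=o(\log n)$ as soon as $nw_n=o(\log n)$. It remains to check the latter whenever one of the two quotients converges. If $\sigma_n/\log n$ converges, then $ns_{2n}\le\sigma_{2n}-\sigma_n=o(\log n)$, and we apply \eqref{low}. If $S_n/\log n$ converges, then $nw_{2n}\le C(S_{2n}-S_n)=o(\log n)$, because $\rho\ge c>0$ on $\supp\mu$.
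\end{proof}

\subsection{The integration formula}
Under power bounds on the measure it is enough to split $J$ by generations. Ellipticity is not needed here.

\begin{lem}\label{power}
Let $\nu\ne0$ be a finite positive measure with compact support, and let $\beta,b>0$.
\begin{itemize}
\item[(a)] If $\nu(Q)\le A2^{-k\beta}$ for all $k$ and all $Q\in\Dc_k$, then $T_\nu$ is compact and
\[
\sigma_n(T_\nu)\le\frac{\log n}\beta\int\rho\,d\nu+C(\AF,\beta)\,\|\nu\|\log\Big(e+\frac A{\|\nu\|}\Big).
\]
\item[(b)] If $T_\nu$ is compact and, for every $k$, at most $A2^{kb}$ cubes of $\Dc_k$ have positive measure, then
\[
\sigma_n(T_\nu)\ge\frac{\log n}b\int\rho\,d\nu-C(\AF,A,b)\,\|\nu\| .
\]
\end{itemize}
\end{lem}
\begin{proof}
Let $J$ be built from $\nu$, and put $X=J_0+\dots+J_k$. By \eqref{hs},
\[
\|X\|_2^2=k\log2\int\rho\,d\nu+O(\|\nu\|).
\]

(a) By Lemma \ref{cubes}, $\|J_j\|_4^4\le\|J_j\|^2\|J_j\|_2^2\le CA2^{-j\beta}\|\nu\|$. So $J\in\SF_4$, and $JJ^*=XX^*+\sum_{j>k}J_jJ_j^*$ gives
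\[
\sigma_n(T_\nu)\le\|X\|_2^2+C(nA2^{-k\beta}\|\nu\|)^{1/2}.
\]
Take the least $k\ge0$ with $2^{k\beta}\ge nA/\|\nu\|$.

(b) Take the largest $k$ with $2^{kb}\le n$. By \eqref{q} and H\"older's inequality,
\[
\|X\|_{4/3}^{4/3}\le C\sum_{j\le k}(A2^{jb})^{1/3}\|\nu\|^{2/3}\le Cn^{1/3}\|\nu\|^{2/3}.
\]
Since $X^*X$ is a compression of $T_\nu$, \eqref{tail} gives $\sigma_n(T_\nu)\ge\|X\|_2^2-C\|\nu\|$.
\end{proof}

The counting hypothesis in (b) will come from the following remark. If $E$ is bounded and $\mu(B(x,r))\ge cr^b$ for all $x\in E$ and $r<r_0$, then
\begin{equation}\label{count}
\#\{Q\in\Dc_k:Q\cap E\ne\varnothing\}\le C2^{kb}.
\end{equation}
Indeed, choose a point of $E$ in each of these cubes. The balls of radius $2^{-k}$ around the chosen points have bounded overlap.

\begin{thm}\label{connes}
Let $\mu$ have compact support and satisfy $\mu(B(x,r))\le Cr^\beta$ for some $\beta>0$ and all $x,r$. Let $V$ be real, with $\int|V|\log(e+|V|)\,d\mu<\infty$.
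\begin{itemize}
\item[(i)] $T_{V\mu}\in\MF_{1,\infty}$.
\item[(ii)] If $d(x)$ exists $\mu$-almost everywhere, then $T_{V\mu}$ is measurable and \eqref{integral} holds.
\item[(iii)] If $\mu$ is Ahlfors $s$-regular, then $T_{V\mu}\in\SF_{1,\infty}$ and every normalized trace on $\SF_{1,\infty}$ takes the value $s^{-1}\int\rho V\,d\mu$ at $T_{V\mu}$.
\end{itemize}
\end{thm}
\begin{proof}
By linearity we may assume $V\ge0$. Let $F_0=\{V\le1\}$ and $F_i=\{2^{i-1}<V\le2^i\}$ for $i\ge1$. Put
\[
v_i=\int_{F_i}V\,d\mu,\qquad[V]=\sum_{i\ge0}v_i\log(e+2^i/v_i).
\]
The function $v\log(e+c/v)$ increases in $v$ and tends to $0$ as $v\to0$. So the $i$th term is at most $C(1+i)(v_i+2^{-i})$, and $[V]<\infty$. By dominated convergence, $[1_EV]\to0$ as $\int_EV\,d\mu\to0$. Apply Lemma \ref{power}(a) to each measure $1_{F_i}V\mu$ and sum:
\begin{equation}\label{llogl}
\sigma_n(T_{V\mu})\le\frac{\log n}\beta\int\rho V\,d\mu+C[V].
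\end{equation}
This proves (i).

In the Ahlfors regular case we can take $\beta=b=s$. Then \eqref{llogl} and Lemma \ref{power}(b) give
\begin{equation}\label{ahl}
\Big|\sigma_n(T_{V\mu})-\frac{\log n}s\int\rho V\,d\mu\Big|\le C[V],\qquad ns_{2n}(T_{V\mu})\le C[V].
\end{equation}
The second inequality follows from the first because $ns_{2n}\le\sigma_{2n}-\sigma_n$. This proves (iii).

For (ii), note that $d(x)\ge\beta$, and fix $0<\ve<\beta/2$. By Egorov's theorem there are $r_0>0$, disjoint Borel sets $E_1,\dots,E_I\subset\supp\mu$ on which $V$ is bounded, and numbers $d_i\ge\beta$, such that
\[
r^{d_i+\ve}\le\mu(B(x,r))\le r^{d_i-\ve}\qquad(x\in E_i,\ r<r_0)
\]
and the complement $E_0$ of their union satisfies $\int_{E_0}V\,d\mu<\ve$. For $i\ge1$, Lemma \ref{power} applies to $1_{E_i}V\mu$ with exponent $d_i-\ve$ in (a) and, by \eqref{count}, with exponent $d_i+\ve$ in (b). To $1_{E_0}V$ we apply \eqref{llogl}. By (F1), all limit points of $\sigma_n(T_{V\mu})/\log n$ lie between
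\[
\sum_{i=1}^I\frac1{d_i+\ve}\int_{E_i}\rho V\,d\mu\qquad\text{and}\qquad\sum_{i=1}^I\frac1{d_i-\ve}\int_{E_i}\rho V\,d\mu+C\ve .
\]
Since $|d(x)-d_i|\le\ve$ on $E_i$, both bounds tend to the right side of \eqref{integral} as $\ve\to0$.
\end{proof}

\section{Eigenvalue asymptotics. Rectifiable measures}

\subsection{Regular sets}
We call $\mu$ \emph{rectifiable} if $\mu=\mu_1+\dots+\mu_N$, where $\mu_d\ll\Hc^d$ is concentrated on countably many Lipschitz images of $\R^d$. Absolutely continuous measures are included. The measure $\mu_d$ is then concentrated on countably many $d$-dimensional $C^1$ surfaces \cite[3.2.29]{Fe}. By the differentiation theorem \cite[Chapter 2]{Ma}, the ratio $\mu(B(x,r))/r^d$ has a finite positive limit at $\mu_d$-almost every $x$. In particular, $d(x)=d$ at these points.

In this section $P=\epsilon\mu$, where $\epsilon=\pm1$ and $\mu$ is finite, rectifiable and compactly supported. A \emph{piece} of dimension $d$ is a compact set $K\subset\supp\mu$ with the following properties:
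\begin{itemize}
\item $K$ lies in a compact $d$-dimensional Lipschitz surface, if $d<N$;
\item on $K$, the sign $\epsilon$ is constant and $\mu=\theta\Hc^d$ with bounded $\theta$;
\item $\mu(B(x,r))\asymp r^d$ uniformly in $x\in K$ and $0<r\le1$.
\end{itemize}
A \emph{regular set} is a finite union of disjoint pieces. By Egorov's theorem and inner regularity, there are regular sets $K$ with $\mu(K^c)$ arbitrarily small. For a piece $K$, \eqref{count} gives:
\begin{equation}\label{piece}
\text{at most $C2^{kd}$ cubes of $\Dc_k$ meet $K$, each of measure at most $C2^{-kd}$.}
\end{equation}

We need one known asymptotic result, \cite[Theorem 2.4 and Corollary 2.5]{RSh}. Let $\theta\ge0$ be a bounded function on a compact Lipschitz surface of dimension $1\le d<N$, or a bounded compactly supported function on $\R^d$ with $d=N$. Then $\la n(\la,T_{\theta\Hc^d})$ has a finite limit as $\la\to0$. In \cite{RSh} the operator $\AF$ is framed by cut-off functions. By (F4), this changes $J$ by a trace class operator and does not affect the limit.

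\begin{lem}\label{regular}
Let $J$ be bounded and let $K$ be a regular set. Then
\begin{itemize}
\item[(a)] $\lim_{\la\to0}\la n_\pm(\la,T_{1_KP})=\int_K\frac{\rho(x)}{d(x)}\,dP_\pm(x)$;
\item[(b)] $\Db(1_KJJ^*1_{K^c})=0$.
\end{itemize}
\end{lem}
\begin{proof}
We first show that $1_EJJ^*1_{E'}$ is of trace class if $E$ and $E'$ are bounded sets at positive distance. Take $\chi\in C_0^\infty$ equal to $1$ near $\overline E$ and to $0$ near $\overline{E'}$. Then
\[
1_EJJ^*1_{E'}=\big(1_EJ(1-\chi)\big)J^*1_{E'}+1_EJ\big(1_{E'}J\chi\big)^*,
\]
and the two factors in large parentheses are of trace class by pseudolocality and (F4).

(a) For a single piece, the limit of $\la n(\la,T_{1_K\mu})$ exists by the quoted result. It then equals $\lim\sigma_n/\log n$, which is $d^{-1}\int_K\rho\,d\mu$ by Lemma \ref{power} and \eqref{piece}.

For $K=\bigcup K_i$, put $G=1_KJJ^*1_K$ and $G_0=\bigoplus_i1_{K_i}JJ^*1_{K_i}$. Then $G-G_0\in\SF_1$, so both operators belong to $\SF_{1,\infty}$. The Powers--St\o rmer inequality \cite{PS} states that $\|G^{1/2}-G_0^{1/2}\|_2^2\le\|G-G_0\|_1$. Hence
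\[
\Db\big(G^{1/2}\epsilon G^{1/2}-G_0^{1/2}\epsilon G_0^{1/2}\big)=0 .
\]
By polar decomposition, the first operator has the same nonzero eigenvalues as $T_{1_KP}$. The second is the direct sum of the operators $\pm1_{K_i}JJ^*1_{K_i}$. Now (a) follows from (F3).

(b) Let $K'$ be one of the pieces of $K$, of dimension $d$. Let $E$ be a Borel set and put $\eta=\mu(E)^{1/2}$. Then $Z:=1_{K'}JJ^*1_E=\sum_kZ_k$, where $Z_k=(1_{K'}J_k)(1_EJ_k)^*$. By Lemma \ref{cubes} and \eqref{piece},
\[
\|1_{K'}J_k\|\le C2^{-kd/2},\qquad\|1_{K'}J_k\|_1\le C2^{kd/2},\qquad\|1_EJ_k\|_2\le C\eta .
\]
Thus $\|Z_k\|_2\le C\eta2^{-kd/2}$ and $\|Z_k\|_{2/3}\le C\eta2^{kd/2}$. For $\la<\eta$, choose $k_0$ with $2^{k_0d}\asymp\eta/\la$ and split the series at $k_0$. By (F1) and (F2),
\[
n(2\la,Z)\le C(\eta/\la)^{2/3}2^{k_0d/3}+C(\eta/\la)^22^{-k_0d}\le C\eta/\la .
\]
Therefore $\Db(1_KJJ^*1_E)\le C_K\mu(E)^{1/2}$.

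Take $E=\{x:0<\operatorname{dist}(x,K)<r\}$. The rest of $K^c$ contributes a trace class operator, and $\mu(E)\to0$ as $r\to0$. This proves (b).
\end{proof}

\subsection{Long chains and Weyl's law}
There are at most $4L\|\mu\|/\la$ chains with $\ell_\g\le L$ and $w_\g>\la$. Hence $\delta(\mu)<\infty$ if and only if $w_n=O(1/n)$. The next lemma shows that $\delta(\mu)$ measures the part of the spectrum carried by sets of arbitrarily small measure.

\begin{lem}\label{defect}
Let $\delta(\mu)<\infty$.
\begin{itemize}
\item[(a)] For all $L$ and all Borel sets $E$,
\[
\Db(J^*1_EJ)\le C\delta_L(\mu)+C_L\mu(E)^{1/2},
\]
where $C$ does not depend on $L$ and neither constant depends on $E$.
\item[(b)] If $\AF$ is elliptic, then $\delta(\mu)\le C\Db(J^*1_{K^c}J)$ for every regular set $K$, with $C$ independent of $K$.
\end{itemize}
\end{lem}
\begin{proof}
(a) By Proposition \ref{upper}, the chains of length greater than $L$ contribute at most $C\delta_L(\mu)$. Divide the other chains into a family $\Fc'$ with $m_\g>t$ and a family $\Fc''$ with $m_\g\le t$. Below, $m$ runs over the powers of $2$. By \eqref{q}, H\"older's inequality and Lemma \ref{chains},
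\begin{gather*}
\|1_EJ[\Fc']\|_{4/3}^{4/3}\le CL\sum_{m>t}(2\|\mu\|/m)^{1/3}\mu(E)^{2/3}\le C_Lt^{-1/3}\mu(E)^{2/3},\\
\|1_EJ[\Fc'']\|_4^4\le C\sum_{m\le t}(2\|\mu\|/m)(Lm)^2\le C_Lt .
\end{gather*}
With $t=\la\mu(E)^{1/2}$, the right side of \eqref{split} is at most $C_L\mu(E)^{1/2}/\la$. An application of (F1) finishes the proof.

(b) By Proposition \ref{lower}, $\db(\{\g:Q'_\g\subset K^c\})\le C\Db(J^*1_{K^c}J)$. Now consider the chains whose smallest cube meets a given piece, of dimension $d$. Suppose that such a chain has length $\ell$ and starts in generation $k$. By \eqref{piece}, its weight is at most $C_K\ell2^{-(k+\ell)d}$, and there are at most $C_K2^{kd}$ such chains for each $k$. Summing over $k$, we see that at most $C_K\ell2^{-\ell d}/\la$ chains of length $\ell$ have weight greater than $\la$. Consequently,
\[
\delta_L(\mu)\le C\Db(J^*1_{K^c}J)+C_K\sum_{\ell>L}\ell2^{-\ell}.
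\]
Let $L\to\infty$.
\end{proof}

\begin{thm}\label{asymp}
Let $P$ be a finite real measure with compact support such that $\mu=|P|$ is rectifiable.
\begin{itemize}
\item[(i)] If $\delta(\mu)=0$, then for every $\AF$
\[
\lim_{\la\to0}\la n_\pm(\la,T_P)=\int\frac{\rho(x)}{d(x)}\,dP_\pm(x).
\]
\item[(ii)] Let $\AF$ be elliptic. If $\delta(\mu)=\infty$, then $T_\mu\notin\SF_{1,\infty}$. Otherwise,
\[
c\,\delta(\mu)\le\Db(T_\mu)-\Ac(\mu)\le C\delta(\mu)
\]
with positive constants $c,C$. In particular, \eqref{weyl} holds.
\end{itemize}
\end{thm}
\begin{proof}
Take regular sets $K_j$ with $\mu(K_j^c)\to0$. In case (i), Lemma \ref{defect}(a) gives $\Db(T_P-T_{1_{K_j}P})\to0$. The claim follows from Lemma \ref{regular}(a) and (F3).

The first assertion of (ii) follows from Theorem \ref{criterion}. Let $\delta(\mu)<\infty$. By Lemma \ref{regular}(b) and (F3), the off-diagonal blocks of $JJ^*$ in the decomposition $L_2(K_j,\mu)\oplus L_2(K_j^c,\mu)$ can be discarded. The first diagonal block obeys Lemma \ref{regular}(a). Therefore
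\[
\Db(T_\mu)=\int_{K_j}\frac{\rho(x)}{d(x)}\,d\mu(x)+\Db(J^*1_{K_j^c}J).
\]
Estimate the last term from both sides by Lemma \ref{defect}. Then let $j\to\infty$, and afterwards $L\to\infty$.
\end{proof}

\begin{rem}
The hypotheses of \cite[Theorems 6.5--6.7]{R} imply $\delta(|P|)=0$. Indeed, under them $|P|$ is a finite sum $\sum V_j\nu_j$ with $\nu_j$ Ahlfors regular and $0\le V_j\in L\log L(\nu_j)$. By \eqref{ahl}, $\Db(T_{1_E|P|})\le C\sum_j[1_EV_j]$, which tends to $0$ as $|P|(E)\to0$. It remains to apply Lemma \ref{defect}(b) with $\AF=\AF_0$.
\end{rem}

\section{Examples, applications}
In this section $\AF=\AF_0$, so that $\rho=|S^{N-1}|(2\pi)^{-N}$ is constant.

\subsection{Cantor measures}\label{cantor}
Take integers $0=k_0<k_1<k_2<\cdots$. Let $\mu$ be the distribution of $\sum_{j\ge1}2^{-k_j}\xi_j$, where the $\xi_j$ are independent and uniform on $\{0,1\}^N$. For each $j\ge0$ there are $2^{Nj}$ chains with $m_\g=2^{-Nj}$, each of weight $(k_{j+1}-k_j)2^{-Nj}$. There are no other chains.

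Given $0<s<N$, let the numbers $k_j$, $j\ge1$, fill the blocks of $M$ consecutive integers that start at $\lceil iMN/s\rceil$, $i\ge1$. Then $k_j=Nj/s+O(1)$. So $\mu$ is Ahlfors $s$-regular and $\tau(T_\mu)=\rho/s$. On the other hand, Theorem \ref{criterion} gives $\Db(T_\mu)\ge c(N)M(N/s-1)$. For large $M$ this exceeds $\rho/s$, so $\lim\la n(\la,T_\mu)$ does not exist. Thus measurability without Weyl's law occurs in every dimension $0<s<N$, integer or not. The possible absence of power asymptotics for Ahlfors regular measures was noted earlier in \cite{RT}, with reference to \cite{NS}.

Now let $k_{j+1}-k_j\in\{1,2\}$, with $k_j/j$ divergent. Then $\mu(B(x,r))\le Cr^{N/2}$ and $T_\mu\in\SF_{1,\infty}$. For $n=\sum_{i<j}2^{Ni}$ we have $S_n=k_j\rho\log2$, so $T_\mu$ is not measurable by Theorem \ref{trace}. Hence the existence of $d(x)$ cannot be dropped from Theorem \ref{connes}(ii).

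\subsection{Densities outside $L\log L$}
For $i\ge1$, let $Q_i=2^{-i}((1,0,\dots,0)+[0,1)^N)$. Choose a dyadic subcube of $Q_i$ of generation $i+\ell_i$, where $\ell_i\to\infty$, and spread the mass $2^{-i}$ uniformly over it. This defines a measure $\mu=Vdx$. The only chains of length greater than $1$ start at the cubes $Q_i$, and their weights are $b_i=(\ell_i+1)2^{-i}$. Moreover, $V\in L\log L$ exactly when $\sum b_i<\infty$.

If $b_i\sim1/(i\log i)$, then $\delta(\mu)=0$, and Weyl's law holds although $V\notin L\log L$. If $b_i\sim1/i$, then $T_\mu\in\SF_{1,\infty}$ but Weyl's law \eqref{weyl} fails.

\subsection{The Schr\"odinger operator in the plane}
Let $0\le V\in L_{1,\mathrm{loc}}(\R^2)$ and let $\Omega$ be open. Denote by $\Nc(\alpha,V,\Omega)$ the supremum of the dimensions of the subspaces of $C_0^\infty(\Omega)$ on which the form $\int(|\nabla v|^2-\alpha V|v|^2)\,dx$ is negative definite. Thus $\Nc(\alpha)=\Nc(\alpha,V,\R^2)$ counts the negative eigenvalues of $-\Delta-\alpha V$. With $B_R=\{|x|<R\}$ and $V^*(x)=|x|^{-4}V(x/|x|^2)$, put
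\[
\mu^0=1_{B_1}V\,dx,\qquad\mu^\infty=1_{B_1}V^*dx .
\]

\begin{thm}\label{schr}
As $\alpha\to\infty$:
\begin{itemize}
\item[(i)] $\Nc(\alpha)=O(\alpha)$ if and only if $V\in L_1$ and both $w_n(\mu^0)$ and $w_n(\mu^\infty)$ are $O(1/n)$.
\item[(ii)] For $V\in L_1$, $\Nc(\alpha)/\alpha\to\frac1{4\pi}\int V\,dx$ if and only if $\delta(\mu^0)=\delta(\mu^\infty)=0$.
\end{itemize}
\end{thm}
\begin{proof}
Weyl's law is classical for bounded potentials with compact support in $\Omega$. By monotonicity,
\begin{equation}\label{liminf}
\liminf_{\alpha\to\infty}\alpha^{-1}\Nc(\alpha,V,\Omega)\ge\frac1{4\pi}\int_\Omega V\,dx .
\end{equation}
So we may assume $V\in L_1$. A point has zero capacity, so $\Nc(\alpha)$ does not change if $\R^2$ is replaced by $\R^2\setminus\{0\}$. Conformal invariance of the Dirichlet integral then shows that $V$ and $V^*$ have the same $\Nc(\alpha)$. Also, for $0<t<1$,
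\begin{equation}\label{sub}
\Nc(\alpha,V_1+V_2,\R^2)\le\Nc(\alpha/t,V_1,\R^2)+\Nc(\alpha/(1-t),V_2,\R^2).
\end{equation}

Let $0\le W\in L_1$ have compact support in $\Omega$, and put $\nu=Wdx$. The form $\int|v|^2d\nu$ is closable in $H^1$. Hence $n(\la,T_\nu)$ is the supremum of the dimensions of the subspaces of $C_0^\infty$ on which $\int|v|^2d\nu>\la\|v\|_{H^1}^2$ for $v\ne0$, and it is infinite if the form is unbounded. Take $\chi\in C_0^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on $\supp W$. For $\eta>0$ and a disc $B\supset\supp\chi$,
\[
\|\chi v\|_{H^1}^2\le(1+\eta/2)\|\nabla v\|^2+C\|v\|_{L_2(B)}^2\le(1+\eta)\|\nabla v\|^2,
\]
provided that $v$ is orthogonal in $L_2(B)$ to the first $M=M(\eta)$ Neumann eigenfunctions of $B$. Applying the map $v\mapsto\chi v$ to trial subspaces, we get
\[
n\Big(\frac{1+\eta}\alpha,T_\nu\Big)-M\le\Nc(\alpha,W,\Omega)\le n\Big(\frac1{(1+\eta)\alpha},T_\nu\Big)+M .
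\]
Consequently,
\begin{equation}\label{compare}
\limsup_{\alpha\to\infty}\alpha^{-1}\Nc(\alpha,W,\Omega)=\Db(T_\nu).
\end{equation}
Part (i) now follows from Theorem \ref{criterion}, monotonicity in $V$, inversion and \eqref{sub}.

Suppose that $\delta(\mu^0)=\delta(\mu^\infty)=0$. Write $V=V_1+V_2$, where $V_1$ is the restriction of $V$ to $\{|x|\le j,\ V\le j\}$. Treat the parts of $V_2$ inside and outside $B_1$ separately, the second one after inversion. By \eqref{compare} and Lemma \ref{defect}(a), $\limsup_\alpha\alpha^{-1}\Nc(\alpha,V_2,\R^2)\to0$ as $j\to\infty$. Now let $j\to\infty$ and then $t\to1$ in \eqref{sub}. Together with \eqref{liminf}, this gives Weyl's law.

Conversely, suppose that Weyl's law holds. For $R>1$,
\[
\Nc(\alpha)\ge\Nc(\alpha,1_{B_1}V,B_R)+\Nc(\alpha,V,\{|x|>R\}).
\]
By \eqref{liminf} and \eqref{compare}, $\Db(T_{\mu^0})\le\frac1{4\pi}\int_{B_R}V\,dx$. Letting $R\to1$, we obtain $\Db(T_{\mu^0})\le\Ac(\mu^0)$. Theorem \ref{asymp}(ii) gives $\delta(\mu^0)=0$. The same argument for $V^*$ gives $\delta(\mu^\infty)=0$.
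\end{proof}

\begin{thebibliography}{99}
\bibitem{ARS} N. Arcozzi, R. Rochberg, E. Sawyer, \emph{Carleson measures for analytic Besov spaces}, Rev. Mat. Iberoam. 18 (2002).
\bibitem{BW} N. Berestycki, M. D. Wong, \emph{Weyl's law in Liouville quantum gravity}, arXiv:2307.05407.
\bibitem{BL} M. Sh. Birman, A. Laptev, \emph{The negative discrete spectrum of a two-dimensional Schr\"odinger operator}, Comm. Pure Appl. Math. 49 (1996).
\bibitem{BS} M. Sh. Birman, M. Z. Solomyak, \emph{Quantitative analysis in Sobolev imbedding theorems and applications to spectral theory}, AMS Transl. Ser. 2, 114, 1980.
\bibitem{Cw} M. Cwikel, \emph{Weak type estimates for singular values and the number of bound states of Schr\"odinger operators}, Ann. of Math. 106 (1977).
\bibitem{En} Y. Endo, \emph{Weyl asymptotics for Kre\u{\i}n--Feller operators associated with self-similar measures in higher dimensions}, arXiv:2612.13162.
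\bibitem{Fe} H. Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem{GN} A. Grigor'yan, N. Nadirashvili, \emph{Negative eigenvalues of two-dimensional Schr\"odinger operators}, Arch. Ration. Mech. Anal. 217 (2015).
\bibitem{KLPS} N. Kalton, S. Lord, D. Potapov, F. Sukochev, \emph{Traces of compact operators and the noncommutative residue}, Adv. Math. 235 (2013).
\bibitem{KS} M. Karuhanga, E. Shargorodsky, \emph{On negative eigenvalues of two-dimensional Schr\"odinger operators with singular potentials}, J. Math. Phys. 61 (2020).
\bibitem{LS1} A. Laptev, M. Solomyak, \emph{On the negative spectrum of two-dimensional Schr\"odinger operators with radial potentials}, arXiv:1108.1002.
\bibitem{LS2} A. Laptev, M. Solomyak, \emph{On spectral estimates for two-dimensional Schr\"odinger operators}, arXiv:1201.3074.
\bibitem{LL} M. Lifshits, W. Linde, \emph{Compactness properties of weighted summation operators on trees}, Studia Math. 202 (2011).
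\bibitem{LSS} S. Lord, A. Sedaev, F. Sukochev, \emph{Dixmier traces as singular symmetric functionals and applications to measurable operators}, J. Funct. Anal. 224 (2005).
\bibitem{LSZ} S. Lord, F. Sukochev, D. Zanin, \emph{Singular traces: theory and applications}, De Gruyter, 2013.
\bibitem{Ma} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge Univ. Press, 1995.
\bibitem{Mc} C. A. McCarthy, \emph{$c_p$}, Israel J. Math. 5 (1967).
\bibitem{NS} K. Naimark, M. Solomyak, \emph{The eigenvalue behaviour for the boundary value problems related to self-similar measures on $\R^d$}, Math. Res. Lett. 2 (1995).
\bibitem{Po} R. Ponge, \emph{Weyl's laws and Connes' integration formulas for matrix-valued $L\log L$-Orlicz potentials}, arXiv:2107.13605.
\bibitem{PS} R. T. Powers, E. St\o rmer, \emph{Free states of the canonical anticommutation relations}, Comm. Math. Phys. 16 (1970).
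\bibitem{RS} R. Rochberg, S. Semmes, \emph{Nearly weakly orthonormal sequences, singular value estimates, and Calder\'on--Zygmund operators}, J. Funct. Anal. 86 (1989).
\bibitem{R} G. Rozenblum, \emph{Eigenvalues of singular measures and Connes' noncommutative integration}, J. Spectr. Theory 12 (2022), 259--300. Numbering refers to arXiv:2103.02067.
\bibitem{RSh} G. Rozenblum, E. Shargorodsky, \emph{Eigenvalue estimates and asymptotics for weighted pseudodifferential operators with singular measures in the critical case}, in: The Ari Laptev Anniversary Volume, EMS Press, 2021. Numbering refers to arXiv:2011.14877.
\bibitem{RSo} G. Rozenblum, M. Solomyak, \emph{Counting Schr\"odinger boundstates: semiclassics and beyond}, arXiv:0803.3138.
\bibitem{RT} G. Rozenblum, G. Tashchiyan, \emph{Spectral asymptotics and estimates for matrix Birman--Schwinger operators with singular measures}, arXiv:2508.14517.
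\bibitem{Sh} E. Shargorodsky, \emph{On negative eigenvalues of two-dimensional Schr\"odinger operators}, Proc. Lond. Math. Soc. 108 (2014).
\bibitem{So} M. Solomyak, \emph{Piecewise-polynomial approximation of functions from $H^\ell((0,1)^d)$, $2\ell=d$, and applications to the spectral theory of the Schr\"odinger operator}, Israel J. Math. 86 (1994).
\bibitem{SZ} F. Sukochev, D. Zanin, \emph{Cwikel--Solomyak estimates on tori and Euclidean spaces}, arXiv:2008.04494.
\end{thebibliography}

\end{document}
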